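# A short proof of the existence of closed anisotropic minimal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis, De Rosa and Li proved that, for every elliptic integrand, a closed Riemannian $(n+1)$-manifold with $n\ge2$ contains an anisotropic minimal hypersurface whose singular set is $\mathcal H^{n-2}$-null. We give a short proof. We run the min-max over finite chains of sets in which each step may add only a set of small diameter, but may remove anything. This directly yields a set that is locally minimizing outside one small ball, with uniform area ratio bounds and Morse index at most one. We then shrink the ball, using a curvature estimate that we prove by a De Giorgi iteration. The same argument treats every constant anisotropic mean curvature.

## 1. Introduction

Let $(M^{n+1},g)$ be a smooth closed Riemannian manifold with $n\ge 2$. An *elliptic integrand* is a function $\Phi(x,v)$ on $TM$ that is even and one-homogeneous in $v$, smooth and positive for $v\ne0$, and such that $D_v^2\Phi(x,v)$ is positive definite on $v^\perp$. This is the standing hypothesis $(H_\lambda)$ of [DDL].

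For a hypersurface with unit normal $\nu$, the first variation of $\int\Phi(x,\nu)$ along $\varphi\nu$ has the form $\int H_\Phi\,\varphi$. This defines the *anisotropic mean curvature* $H_\Phi$. An immersed hypersurface is *almost embedded* if it is locally a finite union of ordered graphs.

**Theorem.** *For every elliptic integrand $\Phi$ and every $c\in\mathbb R$ there is a nonempty smooth almost embedded hypersurface $\Sigma\subset M$ with*
$$H_\Phi=c\qquad\text{and}\qquad \mathcal H^{n-2}(\overline\Sigma\setminus\Sigma)=0 .$$
*If $c=0$, then $\Sigma$ is embedded. Moreover, $\mathcal H^n(\Sigma\cap B_r(x))\le Cr^n$ for all $x$ and $r$, and $\Sigma$ has Morse index at most one.*

In particular, if $n=2$, then $\Sigma$ is a smooth closed surface.

### Previous results

For the area functional, existence is due to Almgren, Pitts [Pi] and Schoen–Simon [SS]. Allard [Al] conjectured the anisotropic statement. De Philippis and De Rosa [DD] proved it for $n=2$, up to one singular point. De Philippis, De Rosa and Li [DDL] proved it in general. Apart from the index bound, the theorem above is theirs: $c=0$ is their main theorem, and $c\neq0$ is their second.

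Several later works treat related problems. The Allen–Cahn construction of [DP] gives a possibly singular integral varifold. The constructions of [DHW] and [DH] give smooth hypersurfaces in low dimensions under further conditions on $\Phi$. Building on [DDL], Jiao and Zou [JZ1, JZ2] treat prescribed mean curvature and prove the index bound, both for $n=2$.

To my knowledge, [DDL] is the only existing proof in full generality. It obtains area ratio bounds by modifying optimal nested sweepouts on a sequence of triangulations. It then uses Pitts's theory of almost minimizing varifolds, an anisotropic rectifiability theorem, and replacements glued by barrier arguments. It also relies on Allard's a priori estimate [Al] and White's removable singularity theorem [Wh]. The case $c=0$ is reached as a limit of the cases $c>0$.

### What is new

The proof below uses none of those ingredients, and it treats $c=0$ directly. Beyond textbook material it quotes two classical theorems: regularity of *minimizers* [SSA], and the Michael–Simon inequality [MS]. It has two parts.

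1. **A min-max scheme with one-sided steps (§3).** Any member $E$ of a chain can be replaced by any chain from a subset of $E$ to a superset of $E$, regardless of its neighbours. The area ratio bound, which is the critical step of [DDL], becomes a single comparison with a ball. The index bound is a second comparison.
2. **A self-contained curvature estimate for stable hypersurfaces (§4).** It allows a singular set of finite $\mathcal H^{n-2}$ measure, so it also removes isolated singularities when $n=2$.

The index bound for $n\ge3$ appears to be new.

### Sources of ideas

Our chains are a continuum version of the "crusades" of Bienstock and Seymour [BS] in graph searching. Submodularity was applied to sweepouts in [CL, CLS], and comparison with small cells along a sweepout is the key idea of [DDL]. Lemma 4 is an elementary relative of Pitts's combinatorial argument.

Lemma 7 adapts to elliptic integrands Bellettini's iteration [Be] for the Schoen–Simon tilt function. Such an extension was announced as future work in [DDL]. The slicing argument in Proposition 8 comes from [SS], and the curvature concentration argument in §5 follows [DDL, Appendix A]. All these arguments are given in full here.

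## 2. Tools and conventions

We may assume that $M$ is connected. Reversing $\nu$ changes the sign of $H_\Phi$, so we may also assume $c\ge0$.

Sets of finite perimeter are taken modulo null sets, with the $L^1$ topology. When we intersect one with a sphere, we use its points of density one. Write $|E|$ for volume, and put
$$P(E;U)=\int_{U\cap\partial^*E}\Phi(x,\nu_E)\,d\mathcal H^n,\qquad J(E;U)=P(E;U)-c\,|E\cap U| .$$
We omit $U$ when $U=M$. We use the following facts.

**(T1) Sets of finite perimeter** [Ma]. We use compactness, lower semicontinuity of $P(\cdot\,;U)$ for open $U$, the isoperimetric inequality, and the usual cut-and-paste formulas. The latter give submodularity:
$$J(E\cap F)+J(E\cup F)\le J(E)+J(F). \tag{1}$$

**(T2) Regularity of minimizers** ([SSA]; see also [Fi]). Suppose each point of an open set $\Omega$ has a neighbourhood in which $E$ minimizes $J$ under compactly supported changes. Then, outside a relatively closed $\mathcal H^{n-2}$-null subset of $\Omega$, the set $E$ has smooth embedded boundary in $\Omega$, and $H_\Phi=c$ on it. (Locally the volume term can be absorbed into the integrand, by subtracting $\langle X,\nu\rangle$ for a small vector field $X$ with $\operatorname{div}X=c$.)

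**(T3) The Michael–Simon inequality** [MS]. On an immersed hypersurface of $\mathbb R^{n+1}$ with second fundamental form $A$, every compactly supported Lipschitz function $v\ge0$ satisfies
$$\Big(\int v^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C_n\int\big(|\nabla v|+|A|\,v\big).$$

**(T4) Elliptic theory** [GT]. For graphs, $H_\Phi=c$ is a quasilinear elliptic equation in divergence form. Its Lipschitz weak solutions are smooth, with interior estimates. Two ordered solutions on a connected domain are either equal or strictly ordered.

### Solutions

We record an oriented hypersurface as the set of its pairs $(x,\nu)$ in the unit tangent bundle. A *solution* in an open set $U\subset M$ is a set $\Sigma$ of such pairs with the following property. Every point of $U$ lies in a coordinate cylinder in which $\Sigma$ is the union of finitely many (possibly zero) oriented smooth graphs $u_1\le\dots\le u_l$, each satisfying $H_\Phi=c$.

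By (T4), two of these graphs with the same orientation are equal or disjoint. So $\Sigma$ is a manifold, and $(x,\nu)\mapsto x$ is a proper almost embedding into $U$. If $c=0$, the equation does not depend on the orientation, so the image is embedded. Areas and integrals refer to the manifold $\Sigma$, and closures of solutions are taken in the unit tangent bundle.

We note two consequences of the definition.

**(O)** *Two sheets of a solution that are graphs over the same connected open set are ordered.* Indeed, their difference is locally nonnegative or nonpositive. If they have the same orientation, or if $c=0$, it vanishes everywhere or nowhere. Otherwise it cannot vanish on an open set, so again it cannot change sign.

**(C)** *Solutions with locally uniformly bounded area and curvature subconverge to a solution.* This is the usual compactness: locally they consist of boundedly many ordered graphs, which subconverge smoothly by (T4). The number $m$ of sheets converging to a given oriented sheet is locally constant on the limit.

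Let $Q(\varphi)$ denote the second variation of $J$ along $\varphi\nu$, for $\varphi\in C_c^\infty(\Sigma)$. A solution is *stable* if $Q\ge0$. Its *index* is the largest dimension of a subspace on which $Q$ is negative definite. The second variation depends on the variation field only modulo tangent vectors. In a chart we may therefore use Euclidean normals to test stability.

## 3. The min-max construction

In this section $E,F,G$ denote sets of finite perimeter. Fix a small $\delta>0$.

A *step* is a pair $E\to F$ such that $F\setminus E$ is contained in a compact set of diameter at most $\delta$. **There is no condition on $E\setminus F$.** A *chain* is a finite sequence $E_0\to E_1\to\dots\to E_N$, and its *height* is $\max_iJ(E_i)$. Define
$$W=W_\delta=\inf\{\text{heights of chains from }\emptyset\text{ to }M\}.$$
Adding small balls one at a time shows that $W<\infty$.

By the isoperimetric inequality, there are small $v_0,w_0>0$ such that $J(E)\ge w_0$ whenever $v_0\le|E|\le2v_0$. A step increases volume by at most $C\delta^{n+1}$. Hence
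$$W_\delta\ge w_0>0\qquad\text{for all small }\delta. \tag{2}$$

**Lemma 1.** *Let $b=\max\{J(E),J(F)\}$.*

*(a) If $F\setminus E$ is covered by finitely many disjoint compact sets of diameter at most $\delta$, there is a chain from $E$ to $F$ of height $b$.*

*(b) In all cases, there is a chain from $E$ to $F$ of height at most $b+C_\delta|F\setminus E|$.*

*(c) The ends of a continuous path $(G_t)$ are joined by chains of height at most $\sup_tJ(G_t)+\varepsilon$, for every $\varepsilon>0$.*

*Proof.* By (1), one of $E\cap F$ and $E\cup F$ has $J\le b$. Both $E\to E\cap F$ and $E\cup F\to F$ are steps. So we may replace $E$ by $E\cap F$, or $F$ by $E\cup F$, and this leaves $F\setminus E$ unchanged. Thus we may assume $E\subset F$.

In case (a), let $K_1,\dots,K_N$ be the given compact sets, and put $\beta=0$.

In case (b), fix a finite cover of $M$ by balls of radius $\delta/4$. By the coarea formula, we can enlarge them to concentric balls $B_j$ of radius less than $\delta/2$ such that
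$$P(E;\partial B_j)=P(F;\partial B_j)=0,\qquad \mathcal H^n\big((F\setminus E)\cap\partial B_j\big)\le \tfrac4\delta|F\setminus E| .$$
Put $K_j=B_j\setminus\bigcup_{i<j}B_i$ and $\beta=\big(\max_{|v|=1}\Phi\big)\sum_j\mathcal H^n((F\setminus E)\cap\partial B_j)$.

In both cases the numbers $d_j=J(F;K_j)-J(E;K_j)$ have sum $J(F)-J(E)$. Relabel so that the negative ones come first. The sets
$$G_i=E\cup\big(F\cap(K_1\cup\dots\cup K_i)\big)$$
form a chain from $E$ to $F$. In case (a), $G_i$ agrees near each point with $E$ or with $F$. In case (b) this holds off the spheres $\partial B_j$, and the spheres contribute at most $\beta$. Therefore
$$J(G_i)\le J(E)+d_1+\dots+d_i+\beta\le b+\beta .$$
This proves (a) and (b). For (c), subdivide the path finely and apply (b). ∎

A *bypass* of $E$ is a chain from a subset of $E$ to a superset of $E$. By the definition of a step, **replacing any member of a chain by a bypass of it gives a chain**. Define the *gain* of $E$ by
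$$\gamma(E)=J(E)-\inf\{\text{heights of bypasses of }E\}.$$
Since $E$ alone is a bypass of itself, $\gamma(E)\ge0$.

**Lemma 2.** *There are $r_0,C_0>0$, independent of $\delta$, such that*
$$P(E;B_r(x))\le C_0r^n+\gamma(E)\qquad\text{for all }E,\ x\in M,\ r\le r_0 .$$

*Proof.* The path $G_t=(E\setminus B_r(x))\cup B_t(x)$, $0\le t\le r$, runs from a subset of $E$ to a superset of $E$. Inside $\overline{B}_r(x)$ its boundary lies in two spheres, so
$$J(G_t)\le J(E)-P(E;B_r(x))+C_0r^n.$$
Apply Lemma 1(c). ∎

**Lemma 3.** *If $E_k\to E$ in $L^1$, then $\gamma(E)\le\liminf_k\gamma(E_k)$.*

*Proof.* Take a bypass of $E$ from $E^-$ to $E^+$, and write its height as $J(E)-\eta$. By lower semicontinuity this height is at most $J(E_k)-\eta+o(1)$.

Since $E_k\cup E^-$ converges to $E$, (1) and lower semicontinuity give
$$J(E_k\cap E^-)\le J(E_k)+J(E^-)-J(E_k\cup E^-)\le J(E_k)-\eta+o(1).$$
Since $E_k\cap E^+$ converges to $E$, the same bound holds for $J(E_k\cup E^+)$.

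Use Lemma 1(b) to join $E_k\cap E^-$ to $E^-$, and $E^+$ to $E_k\cup E^+$. The volumes added tend to zero. We obtain a bypass of $E_k$ of height at most $J(E_k)-\eta+o(1)$. ∎

**Lemma 4.** *For every $\varepsilon>0$ there are a set $E$ and a compact set $Z$ of diameter at most $\delta$ such that:*

*(i) $W\le J(E)<W+\varepsilon$ and $\gamma(E)<\varepsilon$;*

*(ii) $J(G)\ge W$ whenever $G\triangle E$ is contained in a compact set of diameter at most $\delta/2$ that is disjoint from $Z$.*

*Proof.* Call a set *low* if $J<W$, and call a chain low if all its members are low. The sets $\emptyset$ and $M$ are low by (2). No low chain goes from $\emptyset$ to $M$, because chains are finite.

Take a chain from $\emptyset$ to $M$ of height less than $W+\varepsilon$. Whenever a member is not low but has a low bypass, replace it by that bypass. Let $E_0,\dots,E_N$ be the resulting chain. Each member is now either low or satisfies (i). Choose compact sets $Z_i\supset E_{i+1}\setminus E_i$ of diameter at most $\delta$.

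Suppose the lemma fails. If $E_i$ is not low, then (ii) fails for $E_i$ both with $Z=Z_{i-1}$ and with $Z=Z_i$. So there are low sets $E_i',E_i''$ and compact sets $K_i',K_i''$ of diameter at most $\delta/2$ with
$$E_i'\triangle E_i\subset K_i'\subset M\setminus Z_{i-1},\qquad E_i''\triangle E_i\subset K_i''\subset M\setminus Z_i .$$
If $E_i$ is low, put $E_i'=E_i''=E_i$ and $K_i'=K_i''=\emptyset$. Then
$$E_i''\setminus E_i'\subset K_i'\cup K_i'',\qquad E_{i+1}'\setminus E_i''\subset Z_i\sqcup(K_i''\cup K_{i+1}').$$
Two sets of diameter at most $\delta/2$ are either disjoint or have a union of diameter at most $\delta$. So Lemma 1(a) joins consecutive terms of
$$\emptyset=E_0'',\ E_1',\ E_1'',\ E_2',\ \dots,\ E_N'=M$$
by low chains. This is a contradiction. ∎

**Proposition 5.** *For every small $\delta$ there are a point $z$, a relatively closed $\mathcal H^{n-2}$-null subset $S$ of $\Omega=M\setminus\overline B_{2\delta}(z)$, and a solution $\Sigma$ in $\Omega\setminus S$ of index at most one, such that*
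$$\int_\Sigma\Phi\ge \frac{w_0}2,\qquad \operatorname{area}(\Sigma\cap B_r(x))\le Cr^n\quad\text{for all }x\in M,\ r>0 .$$
*The constant $C$ is independent of $\delta$.*

*Proof.* Take $E_k,Z_k$ from Lemma 4 with $\varepsilon=\varepsilon_k\to0$. After passing to a subsequence, there are a set $E$, a point $z$ and a measure $\sigma$ such that
$$\sum_k|E_k\triangle E|<\infty,\qquad Z_k\subset B_{2\delta}(z),\qquad P(E_k;\cdot)\rightharpoonup\sigma .$$
Lower semicontinuity gives $\sigma\ge P(E;\cdot)$. Lemma 2 gives $\sigma(B_r(x))\le C_0r^n$ for $r\le r_0$. Lemma 3 gives $\gamma(E)=0$.

*Minimality.* Let $x\in\Omega$. For almost every small $r$, the sphere bounding $B=B_r(x)$ is null for $\sigma$ and for every $P(E_k;\cdot)$. By the coarea formula we may also assume that $\mathcal H^n((E_k\triangle E)\cap\partial B)\to0$.

Suppose $G\triangle E\Subset B$. Lemma 4(ii), applied to $(G\cap B)\cup(E_k\setminus B)$, gives $J(E_k;B)\le J(G;B)+o(1)$. Hence
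$$J(E;B)\le\sigma(B)-c|E\cap B|\le J(G;B). \tag{3}$$
So $E$ minimizes $J$ in $B$, and (T2) applies in $\Omega$. Let $\Sigma$ be the regular part of the boundary of $E$ in $\Omega$, with its outer normal, and let $S$ be the singular part.

*Area bounds.* The upper bound follows from the bound for $\sigma$, using a finite cover when $r>r_0$. Taking $G=E$ in (3) shows that $\sigma=P(E;\cdot)$ in $\Omega$. Since $\sigma(M)=W_\delta+c|E|$, we obtain
$$\int_\Sigma\Phi=W_\delta+c|E|+O(\delta^n). \tag{4}$$
The lower bound now follows from (2).

*Index.* Suppose $Q$ is negative definite on a two-dimensional subspace of $C_c^\infty(\Sigma)$. Then its first two Dirichlet eigenvalues on some relatively compact smooth open subset of $\Sigma$ are negative. The first eigenfunction can be taken nonnegative. Approximating the two eigenfunctions in $H_0^1$, we find $\varphi_1\ge0$ and $\varphi_2$ in $C_c^\infty(\Sigma)$ spanning a plane on which $Q$ is negative definite.

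For small $s>0$, obtain $G_t$ from $E$ by moving $\Sigma$ along its outer normal by
$$s(-\varphi_1\cos t+\varphi_2\sin t),\qquad 0\le t\le\pi .$$
Then $G_0\subset E\subset G_\pi$ and $\max_tJ(G_t)<J(E)$. By Lemma 1(c), this contradicts $\gamma(E)=0$. ∎

## 4. A curvature estimate for stable solutions

In a chart, $J$ has the form $\int_{\partial^*E}f(x,\nu)\,d\mathcal H^n-\int_Eh\,dx$, where $f(x,p)$ is an elliptic integrand and $h$ is smooth. In this section normals, curvatures, balls and areas are Euclidean.

Magnifying by a factor $1/r\ge1$ replaces $f$ and $h$ by $f(x_0+rx,p)$ and $rh(x_0+rx)$. This preserves the ellipticity constants and the bounds on all derivatives. We fix such bounds and a number $\Theta$. Constants depend only on these and on $n$, and $f,h$ may vary along sequences.

Call $\Sigma$ *admissible* if:

- it is a stable solution in $B_2\setminus S$, where $S$ is relatively closed and $\mathcal H^{n-2}(S)<\infty$;
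- $\operatorname{area}(\Sigma\cap B_r(x))\le\Theta r^n$ for every ball.

Admissibility is preserved by restricting to a smaller ball and magnifying it to $B_2$.

**Lemma 6.** *Let $K\subset B_2$ be compact, with $\mathcal H^{n-2}(K)<\infty$. There are Lipschitz functions $0\le\zeta_j\le1$, equal to $1$ near $K$ and with supports shrinking to $K$, such that*
$$\int_\Sigma\big(|\nabla\zeta_j|^2+\zeta_j^2\big)\to0$$
*uniformly over all $\Sigma$ satisfying the area bound above.*

*Proof.* Given a neighbourhood of $K$, cover $K$ by finitely many balls of radii $r_i<1/j$ whose closed doubles lie in that neighbourhood, with $\sum r_i^{n-2}\le C_K$. Let $\psi$ be the maximum of the standard cutoffs for these balls. The area bound gives
$$\int_\Sigma|\nabla\psi|^2\le CC_K,\qquad \int_\Sigma\psi^2\le CC_Kj^{-2}.$$
Choose $j$ such functions in turn. Take the first supported within distance $1/j$ of $K$, and each later one supported in the interior of the set where its predecessor equals $1$. Their gradients have disjoint supports. So their average $\zeta_j$ satisfies $\int_\Sigma(|\nabla\zeta_j|^2+\zeta_j^2)\le CC_K/j$. ∎

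Below we apply stability, (T3) and the divergence theorem to bounded test functions whose support may meet $S$. In each case, multiply by $1-\zeta_j$, where $K$ is the part of $S$ in that support, and let $j\to\infty$. The error terms vanish by Lemma 6.

### The Jacobi operator

Write $A=\nabla\nu$ and $\Psi=D_p^2f(x,\nu)|_{T\Sigma}$. The form $\Psi$ is bounded and uniformly positive definite. The Euler–Lagrange equation is
$$\operatorname{tr}(\Psi A)+\sum_if_{x_ip_i}(x,\nu)-h(x)=0. \tag{5}$$
Let $-L\varphi$ be the derivative of the left side under a variation with normal speed $\varphi$. Then $Q(\varphi)=-\int\varphi L\varphi$. The operator $L$ is symmetric and has principal part $\operatorname{tr}(\Psi\nabla^2)$, so it has the form
$$L\varphi=\operatorname{div}(\Psi\nabla\varphi)+q\varphi .$$

We need only two facts about $L$. Passing to parallel hypersurfaces has normal speed $1$, leaves $\nu$ fixed, and changes $A$ at the rate $-A^2$. Translating in the $i$-th coordinate direction has normal speed $\nu_i$ and leaves $\nu$ and $A$ fixed. Differentiating (5) along these motions gives
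$$q=L1=\operatorname{tr}(\Psi A^2)+O(1+|A|),\qquad L\nu_i=O(1+|A|). \tag{6}$$
In particular, stability implies that every admissible $\Sigma$ satisfies
$$\int_\Sigma|A|^2\varphi^2\le C\int_\Sigma\big(|\nabla\varphi|^2+\varphi^2\big)\qquad\text{for all }\varphi\in\operatorname{Lip}_c(B_2). \tag{7}$$

For a unit vector $e$, define the *tilt* $\theta_e=\sqrt{1-(\nu\cdot e)^2}$.

**Lemma 7.** *There are $\kappa\in(0,\frac12)$ and $\varepsilon_0>0$ with the following property. If $\Sigma$ is admissible and the part of $\Sigma\cap B_1$ where $\theta_e>\kappa/2$ has area at most $\varepsilon_0$, then $\theta_e\le\kappa$ on $\Sigma\cap B_{1/2}$.*

*Proof.* Write $\theta=\theta_e=N(\nu)$, where $N(p)=|p-(p\cdot e)e|$. Note that $|\nabla\theta|\le|A|$.

At a point where $\theta>0$, choose an orthonormal basis $\tau_1,\dots,\tau_n$ of $T\Sigma$ with $\tau_1,\dots,\tau_{n-1}\perp e$. Then $D^2N(\nu)=\theta^{-1}\sum_{a<n}\tau_a\otimes\tau_a$. The chain rule and the homogeneity of $N$ give
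$$L\theta=\sum_iN_{p_i}(\nu)\,L\nu_i+\frac1\theta\sum_{a<n}\Psi(A\tau_a,A\tau_a).$$
Since $A$ is symmetric, the last sum controls the square of every entry of $A$ except $A_{nn}$. Equation (5) bounds $|A_{nn}|$ by a multiple of the other entries plus a constant. Together with (6), this gives $\theta L\theta\ge2\alpha|A|^2-C$ for a constant $\alpha>0$.

Since $|q|\le C(1+|A|^2)$, we can fix $\kappa\in(0,\frac12)$ so small that
$$\theta\,L(\theta-t)\ge\alpha|A|^2-C\qquad\text{for }0<t\le\kappa .$$
Put $w=(\theta-t)_+$. For $\varphi\in\operatorname{Lip}_c(B_2\setminus S)$, stability and integration by parts give
$$0\le Q(w\varphi)=\int w^2\,\Psi(\nabla\varphi,\nabla\varphi)-\int_{\{\theta>t\}}\varphi^2\,w\,L(\theta-t).$$
On $\{\theta>t\}$ we have $w\le w/\theta\le1$. It follows that
$$\int w|A|^2\varphi^2\le C\int_{\{\theta>t\}}\big(|\nabla\varphi|^2+\varphi^2\big).$$
The function $v=w^2\varphi^2$ satisfies $|\nabla v|+|A|v\le Cw\,(|A|^2\varphi^2+|\nabla\varphi|^2+\varphi^2)$. So (T3) yields
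$$\Big(\int(w^2\varphi^2)^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C\int_{\{\theta>t\}}\big(|\nabla\varphi|^2+\varphi^2\big). \tag{8}$$
By Lemma 6, (8) holds for all $\varphi\in\operatorname{Lip}_c(B_2)$.

Now put
$$t_j=\kappa(1-2^{-j-1}),\qquad r_j=\tfrac12+2^{-j-1},\qquad a_j=\operatorname{area}\big(\Sigma\cap B_{r_j}\cap\{\theta>t_j\}\big).$$
Apply (8) with $t=t_j$ and a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$. This gives
$$(\kappa2^{-j-2})^2\,a_{j+1}^{\frac{n-1}n}\le C4^ja_j,\qquad\text{hence}\qquad a_{j+1}\le C^{j+1}a_j^{\frac n{n-1}} .$$
Since $\frac n{n-1}>1$, we have $a_j\to0$ if $a_0$ is small enough. The open set $\Sigma\cap B_{1/2}\cap\{\theta>\kappa\}$ then has zero area, so it is empty. ∎

The conclusion of Lemma 7 cannot hold for every $e$ unless $\Sigma\cap B_{1/2}$ is empty. Rescaling, we get a lower area bound:
$$\operatorname{area}(\Sigma\cap B_r(x))\ge\varepsilon_0r^n\quad\text{if }B_{2r}(x)\subset B_2\text{ and }\Sigma\cap B_{r/2}(x)\neq\emptyset. \tag{9}$$

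**Proposition 8.** *There are $\varepsilon_1,\rho>0$ with the following property. If $\Sigma$ is admissible and $\int_\Sigma|A|^2\le\varepsilon_1$, then the closure of $\Sigma$ is a solution in all of $B_\rho$, and $|A|\le1/\rho$ there.*

*Proof.* Let $\Sigma_k$ be admissible, with exceptional sets $S_k$, and suppose $\int_{\Sigma_k}|A|^2\to0$. It suffices to show that a subsequence satisfies the conclusion with one fixed $\rho$. By the area bound, $\int_{\Sigma_k}|A|\to0$ as well.

*Step 1: the limit is a finite union of hyperplanes.* Regard the area measure of $\Sigma_k$ as a measure on pairs $(x,\nu)\in B_2\times\mathbb S^n$, and pass to a weak limit $V$. Let $\Gamma\subset B_2$ be the projection of $\operatorname{spt}V$. By (9), all limit points in $B_2$ of the hypersurfaces $\Sigma_k$ belong to $\Gamma$. By (9) and the Vitali covering lemma, $\mathcal H^n(\Gamma)<\infty$.

Let $\xi(x,\nu)$ be smooth and compactly supported in $x\in B_2$, and let $X$ be a constant vector. Apply the divergence theorem on $\Sigma_k$ to $\xi(x,\nu)X$. The terms involving $\nabla\nu$ or the mean curvature are bounded by $C_{\xi,X}\int_{\Sigma_k}|A|$. In the limit we get
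$$\int D_x\xi\cdot\big(X-(X\cdot\nu)\nu\big)\,dV=0 .$$
Thus $V$ is locally invariant under the flows $(x,\nu)\mapsto\big(x+t(X-(X\cdot\nu)\nu),\nu\big)$. So for each $(x,\nu)\in\operatorname{spt}V$, the set $\Gamma$ contains $(x+\nu^\perp)\cap B_2$. Since $\mathcal H^n(\Gamma)<\infty$, only finitely many of these hyperplanes meet $B_1$.

*Step 2: convergence near a point $x\in B_1$ that lies on exactly one of the hyperplanes.* Let $e$ be the normal of that hyperplane. Near $x$, the measure $V$ is concentrated on $\nu=\pm e$. By Lemma 7, rescaled, there is a cylinder $D\times I$ centred at $x$, with axis $e$, in which $\theta_e\le\kappa$ on $\Sigma_k$ for all large $k$. By Step 1, we may assume that $\Sigma_k$ stays away from its top and bottom.

Let $D'$ be the disc $D$ with the projection of $S_k\cap\overline{D\times I}$ removed. The removed set is closed and $\mathcal H^{n-1}$-null, so $D'$ is connected and dense. Over $D'$, the projection of $\Sigma_k$ is a proper local diffeomorphism, hence a finite covering.

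The upward oriented part of this covering is embedded, so ordering by height splits it into graphs. The same holds for the downward oriented part. By (O), all these graphs are ordered. Their gradients are bounded by $1$.

Since the removed set is $\mathcal H^{n-1}$-null, the graphs extend to Lipschitz weak solutions on $D$. By (T4) they are smooth, with uniform interior estimates. So in a fixed neighbourhood of $x$, the closure of $\Sigma_k$ is a solution with uniformly bounded curvature. It consists of one or more graphs, which converge smoothly to the hyperplane.

*Step 3: at most one of the hyperplanes contains $0$.* Suppose that two distinct ones, $\Pi_1$ and $\Pi_2$, do. Let $T$ be the two-plane spanned by their normals $e_1,e_2$, so that $T^\perp=\Pi_1\cap\Pi_2$. By Fubini's theorem, we can choose $y_0\in T^\perp$ and points
$$x_i\in\Pi_i\cap(y_0+T)\cap B_{1/4},\qquad i=1,2,$$
each lying on only one of the hyperplanes.

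By Step 2, there is a small neighbourhood $Y$ of $y_0$ in $T^\perp$ with the following property. For $y\in Y$ and large $k$, the plane $y+T$ meets $\Sigma_k$ at a point near $x_i$ that is within $o(1)$ of $\Pi_i$ and has normal $\pm e_i+o(1)$.

For almost every $y$, the plane $y+T$ misses $S_k$, because $\mathcal H^{n-1}(S_k)=0$. By Sard's theorem it is also transverse to $\Sigma_k$ for almost every $y$. The coarea formula provides such points $y_k\in Y$ with
$$\int_{\Sigma_k\cap(y_k+T)}|A|\,d\mathcal H^1\to0 .$$

This slice consists of properly immersed curves without endpoints in $(y_k+T)\cap B_2$. Along each curve, $\nu$ oscillates by $o(1)$. So the curve through the point found near $x_i$ is $C^1$-close to the line $\Pi_i\cap(y_k+T)$ all the way across $B_1$.

The two lines cross at $y_k$. Hence the two curves meet for large $k$, and at the meeting point $\Sigma_k$ has two different tangent planes. This is impossible, because ordered graphs are tangent wherever they meet.

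Finally, either $0\notin\Gamma$, and then $\Sigma_k$ avoids a fixed ball about $0$, or Step 2 applies at $x=0$. In both cases the conclusion holds. ∎

## 5. Proof of the theorem

Take $\Sigma_k$ and $z_k$ from Proposition 5, with $\delta_k\to0$ and $z_k\to z$. We pass to subsequences freely.

**Stability away from two points.** Either a subsequence is stable in all balls of some fixed radius, or a subsequence is unstable in balls that shrink to a point $z'$. In the second case, the index bound makes $\Sigma_k$ stable outside those balls. In the first case, put $z'=z$.

Thus $M\setminus\{z,z'\}$ is covered by countably many coordinate balls $U$, in each of which $\Sigma_k$ is admissible, after rescaling, for all large $k$. By (7) and a diagonal argument, the measures $|A|^2\,d\mathcal H^n$ on $\Sigma_k$ converge in each $U$ to a Radon measure $\mu_U$.

**The singular set.** Let $R$ be the open set of points of $M\setminus\{z,z'\}$ that have a neighbourhood in which, for all large $k$, the closures of $\Sigma_k$ are solutions with uniformly bounded curvature. Put $S=M\setminus R$.

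By Proposition 8, every $x\in S\cap U$ satisfies
$$\mu_U(\overline B_{2r}(x))\ge\varepsilon_1r^{n-2}\qquad\text{for all small }r .$$
For compact $K\subset S\cap U$, the Vitali covering lemma therefore gives
$$\mathcal H^{n-2}(K)\le C\mu_U(K)<\infty. \tag{10}$$
So Lemma 6 applies to $K$. By (7),
$$\mu_U(K)\le\lim_k\int_{\Sigma_k}|A|^2\zeta_j^2\le C\limsup_k\int_{\Sigma_k}\big(|\nabla\zeta_j|^2+\zeta_j^2\big),$$
and the right side tends to $0$ as $j\to\infty$. Returning to (10), we get $\mathcal H^{n-2}(K)=0$. Hence
$$\mathcal H^{n-2}(S\setminus\{z,z'\})=0. \tag{11}$$

**The limit.** By (C), a subsequence converges in $R$ to a solution $\Sigma$, with a locally constant multiplicity $m$. The upper area bound passes to $\Sigma$.

The set $S$ is compact and $\mathcal H^n$-null. By the upper area bound, it has neighbourhoods in which all the $\Sigma_k$ have arbitrarily small area. Since $\int_{\Sigma_k}\Phi\ge w_0/2$, the limit $\Sigma$ is nonempty.

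The index bound also passes to the limit. By Lemma 6, extending a solution across a closed set of finite $\mathcal H^{n-2}$ measure does not change its index. Given $\varphi\in C_c^\infty(\Sigma)$, lift $\varphi/\sqrt m$ to the $m$ nearby sheets of the closure of $\Sigma_k$. The second variations of these lifts converge to $Q(\varphi)$. So $\Sigma$ has index at most one.

**The two remaining points.** If $n\ge3$, then (11) already gives $\mathcal H^{n-2}(S)=0$.

If $n=2$, then (11) says that $S=\{z,z'\}$. Let $x\in S$. The solution $\Sigma$ is stable in some punctured ball about $x$, since otherwise it would have two negative variations with disjoint supports. As $\mathcal H^0(\{x\})<\infty$, it is admissible near $x$.

By (7), $|A|^2$ is integrable near $x$. Thus $\int_{\Sigma\cap B_{2r}(x)}|A|^2\le\varepsilon_1$ for small $r$. This integral is scale invariant when $n=2$, so Proposition 8 extends $\Sigma$ across $x$. The area and index bounds are unchanged.

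In every dimension, we have found a nonempty solution outside a closed $\mathcal H^{n-2}$-null set. Its image is the required almost embedded hypersurface. If $c=0$, the image is embedded by §2. In that case normal variations of the image lift to the solution, so the image also has index at most one. ∎

## 6. The value realized

The following observation is not needed for the theorem. It shows that the construction realizes the mountain pass value
$$W^*=\inf\big\{\sup\nolimits_tJ(G_t):\ (G_t)\text{ is an }L^1\text{-continuous path from }\emptyset\text{ to }M\big\}.$$

**Proposition 9.** *Let $E_\infty$ be a subsequential limit of the sets $E$ constructed in Proposition 5 for $\delta=\delta_k$. Then $\int_\Sigma m\,\Phi-c|E_\infty|=W^*$.*

*Proof.* No area is lost near $S$, so by (4) it suffices to show that $W_\delta\to W^*$. The numbers $W_\delta$ increase as $\delta$ decreases, and $W_\delta\le W^*$ by Lemma 1(c).

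For the converse we use the uncrossing argument of [BS]. Take a chain $(E_i)$ from $\emptyset$ to $M$, with compact sets $Z_i\supset E_{i+1}\setminus E_i$ of diameter at most $\delta$. Consider the chains $(G_i)$ with the same length and ends such that $G_{i+1}\setminus G_i\subset Z_i$ and $J(G_i)\le J(E_i)$. By compactness, we can choose one that minimizes $\sum J(G_i)$ and, subject to this, $\sum|G_i|$.

Replacing $G_i$ by $G_i\cap G_{i+1}$ preserves the inclusions and the ends. So does replacing $G_{i+1}$ by $G_i\cup G_{i+1}$. Neither replacement can lower $J$, so by (1) neither changes it. Minimality of the volume then gives $G_i\subset G_{i+1}$.

Hence $W_\delta$ is approached by nested chains. Parametrize them by volume and let $\delta\to0$. Their jumps have volume $O(\delta^{n+1})$. The Arzelà–Ascoli argument and lower semicontinuity give a continuous path from $\emptyset$ to $M$ on which $J\le\lim W_\delta$. ∎
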